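\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\Nats}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\llrr}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Erg}{Erg}

\begin{document}
\title{The space of ergodic invariant measures on an orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ackerman, Freer, Kwiatkowska, and Patel proved that the isomorphism class of a countable structure carries zero, one, or continuum-many ergodic $S_\infty$-invariant measures. We refine this count to a dimension. When they exist, these measures form a connected, locally path-connected Polish space, whose dimension is the degree of growth of the number of orbits on $n$-element sets. Either this space is an open simplex modulo a finite group, or each of its nonempty open subsets contains a Hilbert cube. We prove all of this, apart from local path-connectedness, for every complete theory in a countable fragment of $\mathcal L_{\omega_1,\omega}$. We also show that the trichotomy fails for oligomorphic groups in the strongest possible way: every Polish space is the space of ergodic measures of a transitive action of such a group.
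\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A symmetric random construction of a countable structure $\M$ is an $S_\infty$-invariant probability measure on the orbit of $\M$, that is, on the set of its copies with underlying set $\Nats$. By a theorem of Ackerman, Freer, and Patel \cite{AFP}, one exists if and only if $\M$ has trivial definable closure. Ackerman, Freer, Kwiatkowska, and Patel \cite[Theorem~1.1]{AFKP} then showed that the number of ergodic ones is $0$, $1$, or $2^{\aleph_0}$, and is $1$ exactly when $\M$ is highly homogeneous. They asked what more can be said about the simplex of invariant measures in the third case \cite[\S1.2]{AFKP}.

That case contains very different examples. For an infinite, co-infinite unary predicate the ergodic measures form an interval, whereas for the Rado graph there is one for every graphon with values in $(0,1)$. In this paper we determine the dimension of the space of ergodic measures for every $\M$, and the space itself whenever the dimension is finite. We then show that no restriction survives, even on cardinality, when $S_\infty$ is replaced by an arbitrary oligomorphic group.

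\subsection{Motivation and main results}

Let $L$ be a countable language. We take it to be relational, replacing functions and constants by their graphs. Let $\Str_L$ be the set of $L$-structures on $\Nats$, with the logic action of $S_\infty$. Fix $\M\in\Str_L$ and a countable fragment $F$ of $\mathcal L_{\omega_1,\omega}(L)$, and let $T$ be the set of sentences of $F$ true in $\M$. Write $\Mod(T)\subseteq\Str_L$ for the set of its models, with the topology generated by $F$. Write $\Erg(T)$ for the space of ergodic invariant probability measures on $\Mod(T)$, with the weak topology. This space determines the simplex of all invariant measures (see \S\ref{densities}).

The setting of \cite{AFKP} is the \emph{orbit case}, in which $\Mod(T)$ is the orbit of $\M$. It is obtained by putting a Scott sentence of $\M$ in $F$. Taking $F$ to be first-order logic gives complete first-order theories instead.

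Call two finite subsets of $\M$ \emph{alike} if they have enumerations with the same $F$-type. In the orbit case this means that an automorphism carries one to the other. The \emph{profile} $f(n)\le\infty$ is the number of classes of alike $n$-element subsets. Put $a\sim b$ when $W\cup\{a\}$ and $W\cup\{b\}$ are alike for every finite $W$ containing neither $a$ nor $b$. This is an equivalence relation, and we call its classes the \emph{components} of $\M$. Let $\Delta_k^\circ$ be the set of strictly positive probability vectors in $\mathbb R^k$.

\begin{theorem}\label{main}
Exactly one of the following holds.
\begin{itemize}
\item[$(0)$] $\M$ has nontrivial $F$-definable closure. Then $\Mod(T)$ carries no invariant measure.
\item[$(\mathrm{fin})$] $\M$ has trivial $F$-definable closure and a finite number $k$ of components. Then $\Mod(T)$ is the orbit of $\M$, and $\Erg(T)$ is homeomorphic to $\Delta_k^\circ/\Gamma$, where $\Gamma\le S_k$ is the group induced by $\Aut(\M)$ on the components.
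\item[$(\infty)$] $\M$ has trivial $F$-definable closure and infinitely many components. Then every nonempty open subset of $\Erg(T)$ contains a copy of the Hilbert cube $[0,1]^\Nats$.
\end{itemize}
In the last two cases $\Erg(T)$ is a nonempty connected Polish space, and its covering dimension is
\[
\dim\Erg(T)=\lim_{n\to\infty}\frac{\log f(n)}{\log n}.
\]
In the orbit case $\Erg(T)$ is moreover locally path-connected, and hence path-connected.
\end{theorem}

This contains the main theorem of \cite{AFKP}. Indeed, in the orbit case, having one component is the same as being highly homogeneous, and a highly homogeneous structure has trivial definable closure. (Otherwise, for some $n$, every $(n+1)$-set would be determined by an $n$-tuple of its elements, giving $\binom K{n+1}\le K^n$ for all $K$.) So high homogeneity is the zero-dimensional case of Theorem~\ref{main}. In positive dimension there are continuum-many ergodic measures.

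We do not classify the homeomorphism types in case $(\infty)$. There are many, since every countable torsion-free group occurs as a fundamental group (Example~\ref{groups}).

The orbit of $\M$ is the coset space $S_\infty/\Aut(\M)$. It is natural to hope that at least the count $0,1,2^{\aleph_0}$ extends to the space $\Erg(G/H)$ of ergodic $G$-invariant probability measures on $G/H$, whenever $G$ is \emph{oligomorphic}, that is, has finitely many orbits on $\Nats^n$ for every $n$. Our second result refutes this.

\begin{theorem}\label{realize}
For every nonempty Polish space $Y$ there are closed oligomorphic groups $H\le G\le S_\infty$, both with trivial definable closure, such that $\Erg(G/H)$ is homeomorphic to $Y$. In particular, a transitive action of an oligomorphic group can have exactly $n$ ergodic invariant measures, for any $2\le n\le\aleph_0$.
\end{theorem}

No other nonempty spaces occur. The space $G/H$ embeds equivariantly as a $G_\delta$ set in the compact space of structures in the canonical language of $H$, and the extreme points of a metrizable compact convex set form a $G_\delta$ set. So $\Erg(G/H)$ is always Polish. We leave open whether the count holds for oligomorphic groups that have trivial definable closure and also weakly eliminate imaginaries.

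\subsection{Related work}

The existence criterion in Theorem~\ref{main} is due to Ackerman, Freer, and Patel, in \cite{AFP} for orbits and in \cite{AFP2} for theories. Lemma~\ref{model} is a topological form of their construction, which goes back to Petrov and Vershik \cite{PV}; see also \cite{AFNP}. The idea of varying the sampling measure on a fixed continuum-sized structure comes from \cite{AFKP}. Ackerman, Freer, Kruckman, Kwiatkowska, and Patel have announced work on the \emph{number} of ergodic models of an infinitary sentence \cite{Pat}, and we claim no novelty for the consequences of Theorem~\ref{main} that concern only cardinality.

Our components are the monomorphic components of Pouzet and Thi\'ery \cite{PT}, described through the equivalence relation of Oudrar and Pouzet \cite{OP}. Lemma~\ref{growth} adapts the growth estimate of \cite{PT}. Groups with polynomially bounded profile have been classified by Falque and Thi\'ery \cite{FT}. For the class of all graphs, the infinite-dimensionality of the space of limiting densities goes back to Erd\H os, Lov\'asz, and Spencer \cite{ELS}.

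Invariant measures for oligomorphic groups are studied in \cite{JT,JJ,BJM}. Downarowicz \cite{Dow} realized every metrizable Choquet simplex by a minimal homeomorphism. Melleray \cite{Mel,Mel2} obtained such simplices from automorphism groups of Fra\"iss\'e limits, but those limits are not $\aleph_0$-categorical. To prove Theorem~\ref{realize} we combine Hrushovski's $\aleph_0$-categorical construction (see \cite{Eva}) with an idea of Benabbas, Georgiou, Magen, and Tulsiani \cite{BGMT}: on a sparse hypergraph, constraints with limited independence multiply to give consistent local distributions.

\section{Preliminaries}

\subsection{Fragments and definable closure}

A fragment contains the atomic formulas and is closed under subformulas, substitution of variables, finite Boolean operations, and quantification. Until the end of Section~\ref{space}, the words \emph{formula}, \emph{type}, and \emph{definable} refer to $F$.

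The sets $\llrr{\varphi(\bar a)}=\{\N\in\Mod(T):\N\models\varphi(\bar a)\}$ are a clopen base for a Polish topology in which the logic action is continuous \cite[\S11.4]{Gao}. As $T$ is complete, every orbit is dense. Thus countably many translates of any nonempty open set cover $\Mod(T)$, and every invariant measure has full support.

Effros's theorem says that a continuous transitive action of a Polish group on a Polish space has open orbit maps \cite[\S3.2]{Gao}. In the orbit case it shows that $\Mod(T)$ is homeomorphic to $S_\infty/\Aut(\M)$, and that every $\Aut(\M)$-orbit of tuples is defined by a single formula. The topology then does not depend on $F$, and every realized type is isolated.

We say that $\M$ has \textbf{trivial definable closure} if, whenever $\M\models\varphi(a,\bar b)$ and $a\notin\bar b$, there is $a'\notin\bar ba$ with $\M\models\varphi(a',\bar b)$. Adding parameters, we then find infinitely many such $a'$. In the orbit case this agrees with the group-theoretic notion of \cite{AFP,AFKP}.

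\subsection{Densities and ergodic measures}\label{densities}

An invariant probability measure $\mu$ is \textbf{ergodic} if every Borel set $B$ with $\mu(B\mathbin\triangle gB)=0$ for all $g$ is null or conull. For any acting group, these are the extreme invariant measures \cite[Chapter~12]{Phe}.

For a formula $\varphi$ in $n$ variables, put $t_\varphi(\mu)=\mu\llrr{\varphi(0,\dots,n-1)}$. The map $\mu\mapsto(t_\varphi(\mu))_\varphi$ is a topological embedding of the invariant measures into a countable power of $[0,1]$. If $B$ is a finite subset of a model of $T$, let $t_\varphi(B)$ be the proportion of injective $n$-tuples from $B$ that satisfy $\varphi$ in that model. Write $\N|K$ for the subset $\{0,\dots,K-1\}$ of $\N$. The next lemma is standard; compare \cite[Lemma~7.35]{Kal}.

\begin{lemma}\label{sampling}
An invariant measure $\mu$ is ergodic if and only if $\llrr{\varphi(\bar a)}$ and $\llrr{\psi(\bar b)}$ are independent whenever $\bar a$ and $\bar b$ are disjoint. In that case $t_\varphi(\N|K)\to t_\varphi(\mu)$ almost surely, and for $\varphi$ in $n\le K_0$ variables,
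\begin{equation}\label{doob}
\mu\Bigl\{\N:\sup_{K\ge K_0}|t_\varphi(\N|K)-t_\varphi(\mu)|>\eps\Bigr\}\le\frac{n^2}{K_0\eps^2}.
\end{equation}
\end{lemma}

\begin{proof}
The variables $t_\varphi(\N|K)$ form a reverse martingale. Their limit is fixed in $L^2(\mu)$ by the finitary permutations, and so by all of $S_\infty$, by continuity. If $\mu$ is ergodic, the limit is therefore the constant $t_\varphi(\mu)$. The expectation of $t_\varphi(\N|K)t_\psi(\N|K)$ tends to the probability that $\varphi$ and $\psi$ hold on two given disjoint tuples, which proves independence. Two random injective $n$-tuples from $\N|K$ meet with probability at most $n^2/K$. This bounds the variance of $t_\varphi(\N|K)$, and Doob's inequality gives \eqref{doob}.

Conversely, assume independence and let $B$ be almost invariant. Approximate $B$ by a set $B_0=\llrr{\varphi(\bar a)}$, and take $g$ moving $\bar a$ off itself. Then $\mu(B_0\cap gB_0)=\mu(B_0)^2$, and in the limit $\mu(B)=\mu(B)^2$.
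\end{proof}

In particular $\Erg(T)$ is closed among the probability measures on $\Mod(T)$, so it is Polish. Every invariant $\mu$ is the barycenter of a probability measure $\pi$ on $\Erg(T)$ \cite[Theorem~A1.3]{Kal}. We have $\int t_{\varphi_1}\cdots t_{\varphi_r}\,d\pi=t_\psi(\mu)$, where $\psi$ is the conjunction of the $\varphi_i$ in disjoint variables. By the Stone--Weierstrass theorem, $\pi\mapsto\mu$ is thus an affine homeomorphism onto the simplex of invariant measures.

\subsection{Components}

For a subset $S$ of a model of $T$, define $\sim_S$ on $S$ in the same way as $\sim$, but with $W$ ranging only over finite subsets of $S$. Types are still computed in the model.

\begin{lemma}[cf.\ \cite{OP,PT}]\label{components}
The relation $\sim_S$ is an equivalence relation. Two finite subsets of $S$ that meet each class in the same number of points are alike.
\end{lemma}

\begin{proof}
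Let $a\sim_Sb\sim_Sc$ be distinct, and let $W$ avoid $a$ and $c$. If $b\notin W$, then $W\cup\{a\}$, $W\cup\{b\}$, and $W\cup\{c\}$ are alike. If $W=W'\sqcup\{b\}$, then $W'\cup\{a,b\}$, $W'\cup\{a,c\}$, and $W'\cup\{b,c\}$ are alike. This proves transitivity. For the second statement, exchange one point at a time.
\end{proof}

We will use the product Ramsey theorem \cite[\S5.1]{GRS} in the following form. Let $V_1,\dots,V_r$ be disjoint infinite sets, and color the subsets of their union of size at most $n$ with finitely many colors. Then for every $K$ there are $K$-element sets $B_i\subseteq V_i$ such that the color of a subset of $\bigcup_iB_i$ depends only on the sizes of its intersections with the $B_i$.

\subsection{Sampling from a continuous model}

Let $P=\Nats\times2^\Nats$. A \emph{cell} is a set $\{r\}\times[s]$, where $[s]$ is the set of extensions of a finite binary word $s$.

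\begin{lemma}\label{model}
If $\M$ has trivial definable closure, then $T$ has a model $\PP$ on $P$ in which the truth value of each formula is locally constant on injective tuples.
\end{lemma}

\begin{proof}
Take $\neg,\bigvee,\exists$ as primitive, and enumerate $F$. At each stage we have finitely many disjoint cells, a variable $x_v$ for each such cell $v$, and a formula $\psi$ in these variables that is realized by an injective tuple of $\M$. We start with no cells.

At stage $j$, first split each current cell $v$ into its halves $v',v''$, one cell at a time, replacing $\psi(x_v,\bar y)$ by $\psi(x_{v'},\bar y)\wedge\psi(x_{v''},\bar y)$. By trivial definable closure there is still an injective realization. Fix one, $(a_v)$. Next consider each substitution instance $\theta$, in the current variables, of one of the first $j$ formulas. Conjoin to $\psi$ whichever of $\theta,\neg\theta$ holds of $(a_v)$. If $\theta$ is a true disjunction, conjoin a true disjunct as well. If $\theta=\exists y\,\chi(y)$ is true, choose a witness $a_w$ and conjoin $\chi(x_w)$. When the witness has no cell yet, we give it the new cell $w=\{r\}\times2^\Nats$, with $r$ the least unused number. We also open one such cell for an arbitrary new element, so that $P$ is eventually covered.

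Declare $\varphi(\bar p)$ to be true if, at some stage at which the distinct entries of $\bar p$ lie in distinct cells, every injective realization of $\psi$ satisfies $\varphi$ on the corresponding variables. This persists at all later stages, and exactly one of $\varphi(\bar p)$, $\neg\varphi(\bar p)$ is declared. Define $\PP$ by the declared atomic formulas. A declared disjunction has a declared disjunct. A declared existential formula has a declared witness: the entry of $\bar p$ in the cell $w$ if there is one, and any point of $w$ otherwise. By induction on formulas, truth in $\PP$ coincides with being declared. So $\PP\models T$. Local constancy holds because a declaration depends only on the cells at one stage.
\end{proof}

Fix such a model $\PP$. An existential formula true of $\bar p$ has either a witness in $\bar p$ or a nonempty open set of witnesses. By the Tarski--Vaught test, every dense subset of $\PP$ is an $F$-elementary substructure.

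For an atomless probability measure $m$ on $P$, put $t_\varphi(m)=m^n\{\bar p:\PP\models\varphi(\bar p)\}$. This is weakly continuous in $m$, since the boundary of that set consists of non-injective tuples and so is null. Let $\CC$ be the set of atomless probability measures on $P$ with full support, and fix $m_*\in\CC$. The set $\CC$ is convex, and it is $G_\delta$ in the weak topology, hence Polish.

For $m\in\CC$, an $m$-i.i.d.\ sequence is almost surely injective and dense, so it induces a model of $T$ on $\Nats$. Let $\Phi(m)$ be the law of this model. Then $t_\varphi(\Phi(m))=t_\varphi(m)$, and by Lemma~\ref{sampling} we have a continuous map
\[
\Phi\colon\CC\to\Erg(T).
\]

Let $B\subseteq P$ be finite and let $\Lambda$ be a set of formulas. Disjoint clopen neighborhoods $V_b$ of the points $b\in B$ are \textbf{$\Lambda$-small} if each $\varphi\in\Lambda$ has constant truth value on $V_{b_1}\times\dots\times V_{b_n}$ for each injective tuple $\bar b$ from $B$. They exist whenever $\Lambda$ is finite. If $|B|=K$ and $m$ is atomless with $m(V_b)\ge(1-\eta)/K$ for all $b$, then
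\begin{equation}\label{thick}
|t_\varphi(m)-t_\varphi(B)|\le n\eta+n^2/K
\end{equation}
for $\varphi\in\Lambda$ in $n\le K$ variables. To see this, write $m=\frac{1-\eta}K\sum_bm(\,\cdot\mid V_b)+\eta m'$. Outside an event of probability at most $n\eta+n^2/K$, our $n$ samples come from distinct terms of the sum. The tuple of their indices is then uniformly distributed.

\section{The space of ergodic invariant measures}\label{space}

Until the proof of Theorem~\ref{main}, assume that $\M$ has trivial definable closure.

\subsection{Connectedness}

\begin{proposition}\label{connected}
The set $\Phi(\CC)$ is dense in $\Erg(T)$. Hence $\Erg(T)$ is connected.
\end{proposition}

\begin{proof}
Let $\mu\in\Erg(T)$, let $\Lambda$ be finite, and choose $\N$ with $t_\varphi(\N|K)\to t_\varphi(\mu)$ for $\varphi\in\Lambda$. Since $T$ is complete, for each large $K$ there is a $K$-element set $B\subseteq P$ with $t_\varphi(B)=t_\varphi(\N|K)$ for $\varphi\in\Lambda$. Choose $\Lambda$-small neighborhoods and $m\in\CC$ giving each of them mass at least $(1-1/K)/K$. Now apply \eqref{thick} and let $K\to\infty$. Connectedness follows because $\CC$ is convex.
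\end{proof}

\begin{proposition}\label{local}
In the orbit case, $\Erg(T)$ is locally path-connected.
\end{proposition}

\begin{proof}
We first build a path that ends at a given $\nu\in\Erg(T)$. Take $\N$ with $t_\varphi(\N|K)\to t_\varphi(\nu)$ for all $\varphi$. Since its types are isolated, we can choose $p_0,p_1,\dots\in P$ successively so that $(p_0,\dots,p_{K-1})$ has the type of $(0,\dots,K-1)$ in $\N$. For the same reason, there are $F$-small neighborhoods $V_{i,K}$ of the points $p_i$, $i<K$. Choose them with $V_{i,K+1}\subseteq V_{i,K}$. For integers $K\ge2$ put
\[
m_K=\frac{1-1/K}{K}\sum_{i<K}m_*(\,\cdot\mid V_{i,K})+\frac1Km_*,
\]
and interpolate linearly to get $m_s\in\CC$ for real $s\ge2$. If $K\le s\le K+1$, then $m_s(V_{i,K})\ge(1-2/K)/K$ for $i<K$. So \eqref{thick} gives
\begin{equation}\label{path}
|t_\varphi(m_s)-t_\varphi(\N|K)|\le3n^2/K
\end{equation}
for $\varphi$ in $n\le K$ variables. Thus $s\mapsto\Phi(m_s)$ extends continuously to $s=\infty$, with value $\nu$.

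Now fix $\mu\in\Erg(T)$, a finite set $\Lambda$ of formulas in at most $n$ variables, and $0<\eps<1$. Let $O_\eps$ be the set of $\nu\in\Erg(T)$ with $|t_\varphi(\nu)-t_\varphi(\mu)|<\eps$ for all $\varphi\in\Lambda$. Choose $K_0$ with $3n^2/K_0<\eps$ and $|\Lambda|n^2/(K_0\eps^2)<1/4$.

The type of $(0,\dots,K_0-1)$ is a continuous function from $\Mod(T)$ to a countable discrete set. So for all $\nu$ in some neighborhood $O'\subseteq O_\eps$ of $\mu$, its laws under $\mu$ and $\nu$ are at total variation distance less than $1/2$. Fix $\nu\in O'$, and couple $\mu$ and $\nu$ so that these types agree with probability more than $1/2$. By \eqref{doob} we find structures $\N_\mu,\N_\nu$ with the following properties:
\begin{itemize}
\item the tuple $(0,\dots,K_0-1)$ has the same type in both;
\item their densities converge to those of $\mu$ and $\nu$, respectively;
\item for $\varphi\in\Lambda$ and $K\ge K_0$, these densities are within $\eps$ of their limits.
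\end{itemize}
In building the two paths, we may use the same $p_i$ and $V_{i,K_0}$ for $i<K_0$. The paths then meet at $s=K_0$, and by \eqref{path} they stay in $O_{3\eps}$ for $s\ge K_0$. So every point of $O'$ is joined to $\mu$ inside $O_{3\eps}$. It follows that path components of open sets are open.
\end{proof}

\subsection{Finitely many components}

\begin{proposition}\label{finite}
Suppose that $\M$ has $k<\infty$ components, on which $\Aut(\M)$ induces the group $\Gamma$. Then $\Mod(T)$ is one orbit, $f(n)=\Theta(n^{k-1})$, and $\Erg(T)\cong\Delta_k^\circ/\Gamma$.
\end{proposition}

\begin{proof}
By Lemma~\ref{components}, $\M$ realizes finitely many types of each length. Each is defined by a formula, and $T$ says that these formulas are exhaustive and decide all others. A back-and-forth argument now shows that we are in the orbit case. The relation $\sim$ is a finite union of orbits, so it is definable. The union of the finite components is a finite definable set, so it is empty.

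By Lemma~\ref{components} again, the orbits of $\Aut(\M)$ on $n$-sets correspond, through intersection sizes, to the $\Gamma$-orbits $O$ of vectors $d\in\Nats^k$ with sum $n$. This gives the growth of $f$. Write $t_O$ for the density of the formula defining the orbit that corresponds to $O$. Each $t_\varphi$ is a finite linear combination of the $t_O$, so $\mu\mapsto(t_O(\mu))_O$ is an embedding. For $x$ in the closed simplex $\Delta_k$, put
\[
\theta_O(x)=\sum_{d\in O}\binom n{d_1,\dots,d_k}x_1^{d_1}\cdots x_k^{d_k}.
\]
These polynomials span the $\Gamma$-invariant polynomials, so they separate $\Gamma$-orbits. Hence $\theta=(\theta_O)_O$ embeds the compact space $\Delta_k/\Gamma$. It remains to show that the image of $\Erg(T)$ is $\theta(\Delta_k^\circ)$.

Given $\mu\in\Erg(T)$, take $\N$ whose densities converge to those of $\mu$, and label its components by an isomorphism with $\M$. Along a subsequence, the proportions of $\N|K$ in the components converge to some $x\in\Delta_k$. Then $t_O(\mu)=\theta_O(x)$ for all $O$. Since $\mu$ has full support, the choice $O=\{(1,\dots,1)\}$ shows that $x\in\Delta_k^\circ$.

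Conversely, let $x\in\Delta_k^\circ$. The formula defining $\sim$ divides $\PP$ into $k$ infinite classes, which are open by local constancy. Label them using a tuple of $\PP$ that has the type of a transversal of the components of $\M$. A finite subset of $\PP$ with intersection sizes $d$ then satisfies the formula for $\Gamma d$. So any $m\in\CC$ that gives mass $x_i$ to the $i$th class has $t_O(m)=\theta_O(x)$ for all $O$.
\end{proof}

\subsection{Infinitely many components}

\begin{lemma}\label{growth}
If $\M$ has at least $k$ components, then $f(n)\ge cn^{k-1}$ for some $c>0$ and all large $n$.
\end{lemma}

\begin{proof}
If $f$ takes the value $\infty$, it does so from then on. So assume that there are finitely many types of each length. Choose inequivalent points $a_1,\dots,a_k$, and a finite set $A$ that contains them together with a witness $W_{ij}$ to each $a_i\not\sim a_j$. Realize the type of $A$ in $\PP$, and take $F$-small neighborhoods $V_a$ of the resulting points.

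Given a large $n$, Ramsey's theorem provides $n$-element sets $B_a\subseteq V_a$ such that subsets of $\bigcup_aB_a$ of size at most $n$ are alike whenever they have the same intersection sizes. For positive integers $d_1,\dots,d_k$ with sum $n-|A|+k$, let $S_d$ be an $n$-set with $d_i$ points in $B_{a_i}$ and one point in each other $B_a$.

Points of $S_d$ in the same $B_a$ are $\sim_{S_d}$-equivalent. Points in $B_{a_i}$ and $B_{a_j}$ with $i\ne j$ are not: a witness is obtained by choosing one point of $S_d\cap B_a$ for each $a\in W_{ij}$. Thus $\sim_{S_d}$ has at most $|A|$ classes, and each $d_i$ is smaller than the size of some class by an amount between $0$ and $|A|$. Alike sets have the same class sizes. Hence at most $(|A|(|A|+1))^k$ of the sets $S_d$ are alike to any given one. Since there are $\binom{n-|A|+k-1}{k-1}$ vectors $d$, the lemma follows.
\end{proof}

\begin{proposition}\label{cube}
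Suppose that $\M$ has infinitely many components, and let $Q=[0,1]^\Nats$. Then $\Phi\circ\alpha$ is injective for comeager many continuous maps $\alpha\colon Q\to\CC$.
\end{proposition}

\begin{proof}
The space of such maps is Polish. Let $Q_0,Q_1\subseteq Q$ be disjoint closed sets. The condition $\Phi\alpha(Q_0)\cap\Phi\alpha(Q_1)=\emptyset$ is open, and countably many such pairs separate the points of $Q$. So it suffices to show that the condition is dense. We will make one formula very unlikely along the whole map, and then make it likelier on $Q_1$ alone.

Metrize $\CC$ by $\sum_{i\ge1}2^{-i}|m(v_i)-m'(v_i)|$, where $(v_i)$ lists the cells. Fix $\alpha$ and $0<\eps<1/2$. Partition $P$ into nonempty clopen sets $V_1,\dots,V_r$ so that measures agreeing on all the $V_i$ are at distance less than $\eps$.

By Lemma~\ref{growth} there is $n$ with $f(n)\ge s:=(n+1)^r+1$. Take $s$ pairwise non-alike $n$-sets in $\M$, and a finite set of formulas, closed under permuting variables, that distinguishes the enumerations of each set from those of the others. Boolean combinations of these formulas give symmetric, pairwise inconsistent formulas $\chi_1,\dots,\chi_s$, each satisfied by an $n$-set of $\M$, and so by one of $\PP$.

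Put $c=\eps^nn!/n^n$ and take $K>4n^2/c$. By Ramsey's theorem there are $K$-element sets $B_i\subseteq V_i$ such that which $\chi_j$, if any, an $n$-subset of $B=\bigcup_iB_i$ satisfies depends only on its intersection sizes. There are fewer than $s$ possibilities for these sizes. So some $\chi=\chi_j$ holds of no $n$-subset of $B$.

Choose $\{\chi\}$-small neighborhoods of the points of $B$, each inside the appropriate $V_i$. Let $m_i$ be an atomless probability measure that gives mass $1/K$ to the neighborhood of each point of $B_i$, and set
\[
\beta(q)=\sum_{i=1}^r\alpha(q)(V_i)\,m_i .
\]
Then $\beta(q)$ is within $\eps$ of $\alpha(q)$. A sample from $\beta(q)$ can satisfy $\chi$ only if two of its points fall in the same small neighborhood, so $t_\chi(\beta(q))\le n^2/K<c/4$.

Using small neighborhoods of an $n$-set that satisfies $\chi$, choose an atomless probability measure $m'$ with $t_\chi(m')\ge n!/n^n$. Let $h\colon Q\to[0,\eps]$ be continuous, equal to $0$ on $Q_0$ and to $\eps$ on $Q_1$. Put $\eta=c/(4n)<\eps$ and
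\[
\alpha'(q)=(1-h(q)-\eta)\beta(q)+h(q)m'+\eta m_* .
\]
This is a continuous map into $\CC$ within $3\eps$ of $\alpha$. On $Q_0$ we have $t_\chi(\alpha'(q))\le c/4+n\eta=c/2$. On $Q_1$ we have $t_\chi(\alpha'(q))\ge\eps^nt_\chi(m')\ge c$. So the two images are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\varphi(x,\bar b)$ has exactly one solution outside $\bar b$ in $\M$. For $a\notin\bar b$, consider the set of models in which $a$ is the only solution outside $\bar b$. These are infinitely many disjoint nonempty open sets, all translates of one another. An invariant measure would give them the same positive measure, so there is none. This is case $(0)$.

If definable closure is trivial, then $\Erg(T)$ is nonempty and connected by Proposition~\ref{connected}. In the orbit case it is locally path-connected by Proposition~\ref{local}. Case $(\mathrm{fin})$ is Proposition~\ref{finite}. Here $\Delta_k^\circ/\Gamma$ is a dense open subset of a polyhedron of dimension $k-1$, so both sides of the dimension formula equal $k-1$.

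In case $(\infty)$, let $O\subseteq\Erg(T)$ be nonempty and open. By Proposition~\ref{connected}, the maps $\alpha\colon Q\to\CC$ with $\Phi\alpha(Q)\subseteq O$ form a nonempty open set. By Proposition~\ref{cube}, $\Phi\alpha$ is injective for one of them, and is then an embedding. So the dimension is infinite. The limit in the formula is also infinite, by Lemma~\ref{growth}.
\end{proof}

\begin{example}\label{groups}
Let $\Gamma$ be a countable torsion-free group. Let $\M$ be $\Gamma\times\Nats$, with a relation $R_g$ for each $g\in\Gamma$ that holds of $(a,i),(b,j)$ when $a^{-1}b=g$. This structure is ultrahomogeneous and has trivial definable closure. We work in the orbit case.

A probability vector $x$ on $\Gamma$ gives an ergodic measure $\theta(x)$: take an $x$-i.i.d.\ sequence $(a_i)$ and let $R_g(i,j)$ hold when $a_i^{-1}a_j=g$. This measure is concentrated on the orbit of $\M$ exactly when $x$ is strictly positive. By the law of large numbers, it determines $x$ up to left translation.

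Suppose that the probabilities of quantifier-free types under $\theta(x_j)$ converge to those under some $\mu\in\Erg(T)$. Then $\sum_ax_j(a)^2\to t_{R_1}(\mu)>0$, so after translating we have $x_j(1)\ge c>0$. The bound $c\,x_j(g)\le t_{R_g}(\theta(x_j))$ now shows that $(x_j)$ is tight. So a subsequence converges in $\ell^1$ to some $x$ with $\theta(x)=\mu$. This applies in particular to the empirical distributions of a $\mu$-typical structure. Hence $\theta$ identifies $\Erg(T)$, as a topological space, with the quotient by $\Gamma$ of the convex set of strictly positive vectors. The action is properly discontinuous, and it is free because $\Gamma$ is torsion-free. Therefore $\pi_1(\Erg(T))\cong\Gamma$.
\end{example}

\section{Ergodic invariant measures for oligomorphic groups}

In this section we prove Theorem~\ref{realize}. Every Polish space is homeomorphic to a closed subset of $\mathbb R^\Nats$, so we regard $Y$ as a closed set of sequences $y=(y_n)_{n\ge2}$ in $\prod_{n\ge2}(0,1)$.

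We will build a sparse hypergraph and, for each $y\in Y$, a random labeling $\mu^y$ of its edges. All the $\mu^y$ will permit the same finite labelings, which places them on one orbit. Large edges will force the frequencies of smaller labelings to be close to those of some $\mu^y$, which excludes all other ergodic measures.

\subsection{Limited independence with prescribed support}

Distances between probability vectors are taken in $\ell^1$.

\begin{lemma}\label{twise}
Let $\Sigma$ be a finite set, $t\ge1$, and $\eps>0$. The following holds for all large $m$. Let $D$ be a nonempty set of strictly positive probability vectors on $\Sigma$, and let $S\subseteq\Sigma^m$ be the set of words whose empirical distribution is within $\eps$ of a member of $D$. Then there are probability measures $\rho_q$ on $\Sigma^m$, continuous in $q\in D$, such that $\rho_q$ has support exactly $S$ and any $t$ coordinates are independent with law $q$.
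\end{lemma}

\begin{proof}
Fix a prime $\ell>4|\Sigma|/\eps$ and identify $\mathbb F_\ell$ with $\{0,\dots,\ell-1\}$. Order $\Sigma$, and let $\kappa_q\colon[0,1)\to\Sigma$ take its values in order on consecutive intervals of lengths $q(\sigma)$. For $z\in\mathbb F_\ell^m$ and $v\in[0,1)^m$, put
\[
W_q(z,v)=\bigl(\kappa_q((z_i+v_i)/\ell)\bigr)_{i\le m}.
\]
Call $z$ \emph{balanced} if its empirical distribution is within $\eps/2$ of uniform. The map $\kappa_q$ is constant on all but at most $|\Sigma|$ of the intervals $[j/\ell,(j+1)/\ell)$. So for balanced $z$, the empirical distribution of $W_q(z,v)$ is within $\eps/2+2|\Sigma|/\ell<\eps$ of $q$, and $W_q(z,v)\in S$.

Let $r=\lceil\sqrt m\rceil$. For every $z$ there is a linear map $J_z\colon\mathbb F_\ell^r\to\mathbb F_\ell^m$ such that any $t$ of its coordinates are linearly independent, and $z+J_z(u)$ is balanced for all $u\ne0$. Indeed, by Hoeffding's inequality, a uniformly random linear map fails with probability at most $m^t\ell^{t-r}+2\ell^{r+1}e^{-cm}$, where $c=c(\ell,\eps)>0$. This is less than $1$ for large $m$.

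Fix a balanced word $z^*$. Choose $z,v,u$ independently and uniformly. Put $z'=z$ if $W_q(z,v)\in S$, and $z'=z^*$ otherwise. Let $\rho_q$ be the law of $W_q(z'+J_{z'}(u),v)$.

This word always lies in $S$. Every word of $S$ has positive probability, already on the event $u=0$. Given $z$ and $v$, any $t$ coordinates of $z'+J_{z'}(u)$ are jointly uniform, which gives the required marginals. Finally, as $q'\to q$, the probability over $v$ that $W_{q'}(\cdot,v)=W_q(\cdot,v)$ tends to $1$. This proves continuity.
\end{proof}

\subsection{The group}

The construction depends on integers $m_n>2n$, for $n\ge2$, which are chosen in \S\ref{measures}. We define finite structures $C_n$, relation symbols $R_n$ of arity $b_n$, and positive integers $\alpha_n$, starting with $b_0=0$ and $b_1=1$.

Let $C_n^*$ be the disjoint union of $m_n$ copies of $C_n$, called \emph{blocks}. Its points index the coordinates of $R_n$. An \textbf{edge of level $n$} in a structure $A$ is a tuple in $R_n^A$, viewed as a map $e\colon C_n^*\to A$. We call $A$ \textbf{coherent} if all its edges are injective homomorphisms. For finite $A$, put
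\[
\delta(A)=|A|-\sum_n\alpha_n|R_n^A|.
\]
Let $\KK$ be the class of finite coherent $A$ such that $\delta(B)\ge0$ and $|B|\le b_{\delta(B)}$ for every substructure $B$. In particular $\delta(B)\ge1$ when $B\ne\emptyset$.

Let $C_n$ be the disjoint union of one copy of each member of $\KK$ of size at most $b_{n-1}$, up to isomorphism. We call these copies its \emph{summands}. Set
\[
b_n=m_n|C_n|,\qquad\alpha_n=m_n\delta(C_n)-n .
\]
The edgeless structure of size $b_{n-1}$ is a summand, so $b_n\ge2b_{n-1}$. The definition is not circular. A structure of size at most $b_{n-1}$ has no edge of level $n$ or more, and for its substructures the size bound is automatic once $\delta\ge n-1$. Thus $C_n$ depends only on $m_2,\dots,m_{n-1}$.

What follows is Hrushovski's amalgamation argument. Write $A\le B$, and say that $A$ is \textbf{closed} in $B$, if $A\subseteq B$ and $\delta(B')>\delta(A)$ for all finite $B'$ with $A\subsetneq B'\subseteq B$. Since $\delta$ is submodular, $A\le B$ implies $A\cap B'\le B'$ for all $B'\subseteq B$, and $\le$ is transitive. The empty set is closed in every member of $\KK$.

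\begin{lemma}\label{amalgam}
If $A\le B_1,B_2\in\KK$, then the free amalgam $B$ of $B_1$ and $B_2$ over $A$ lies in $\KK$, and $B_1,B_2\le B$.
\end{lemma}

\begin{proof}
The amalgam is coherent. For $Z\subseteq B$ we have
\[
\delta(Z)=\delta(Z\cap B_1)+\delta(Z\cap B_2)-\delta(Z\cap A).
\]
Hence $\delta(Z)\ge\delta(Z\cap B_i)+1$ whenever $Z\not\subseteq B_i$. This gives $B_i\le B$. If $Z$ lies in neither $B_i$, it also gives $|Z|\le2b_{\delta(Z)-1}\le b_{\delta(Z)}$.
\end{proof}

In particular $C_n^*\in\KK$. Let $D_n$ be $C_n^*$ with the identity map added as an edge of level $n$. Then $\delta(D_n)=n$ and $|D_n|=b_n$, and its proper substructures are those of $C_n^*$. So $D_n\in\KK$. Moreover,
\begin{equation}\label{summand}
\text{every summand $A$ of a block with $\delta(A)<n$ is closed in $D_n$.}
\end{equation}

Fra\"iss\'e's construction now gives a countable structure $\UU$, the union of a chain of finite closed subsets belonging to $\KK$, with the following extension property: if $A\le\UU$ and $A\le B\in\KK$, then $B$ has a closed copy over $A$ in $\UU$. By back-and-forth, isomorphisms between finite closed subsets extend to elements of $G=\Aut(\UU)$.

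Any $j$ points of $\UU$ lie in a closed set of size at most $b_j$. To find one, consider the finite supersets with least $\delta$, and take one of largest size. There are finitely many structures in $\KK$ of size at most $b_j$, so $G$ is oligomorphic.

\subsection{The measures}\label{measures}

A \textbf{labeling} of a coherent structure is a map $c$ from its edges to $\{0,1\}$. If $e$ is an edge of level $n$, the edges $e\circ e_0$, for $e_0$ an edge of $C_n^*$, are said to be \emph{below} $e$. By coherence this relation is transitive. The blocks of $e$, with their vertices and edges, are the images of those of $C_n^*$. Pulling back $c$ along $e$ gives a word $\sigma=(\sigma_1,\dots,\sigma_{m_n})$ of labelings of $C_n$.

For finite coherent $A$ we will define $\mu_A^y(c)=\prod_ew_e^y(c)$, the product being over the edges of $A$. The factors are defined by recursion on the level. They are continuous in $y$, and whether they vanish does not depend on $y$.

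Suppose that the levels below $n$ have been treated. By Lemma~\ref{consistent} for those levels, with $A=\emptyset$, the function $\mu^y_{C_n}$ is a probability vector. Let $\Sigma_n$ be its support. Apply Lemma~\ref{twise} with
\[
\Sigma=\Sigma_n,\qquad t=2n,\qquad\eps=1/n,\qquad D=\{\mu^y_{C_n}:y\in Y\}.
\]
This provides $m_n>2n$ and measures $\rho_n^y$ with a common support $\Omega_n\subseteq\Sigma_n^{m_n}$. For $e$ of level $n$, put
\[
w_e^y(c)=y_n^{c(e)}(1-y_n)^{1-c(e)}\,\frac{\rho_n^y(\sigma)}{\prod_i\mu^y_{C_n}(\sigma_i)}
\]
if $\sigma\in\Omega_n$, and $w_e^y(c)=0$ otherwise. Note that the factors belonging to the edges of the $i$th block of $e$ multiply to $\mu^y_{C_n}(\sigma_i)$.

\begin{lemma}\label{consistent}
Let $B$ be finite and coherent, and let $A\subseteq B$ satisfy $\delta(B')\ge\delta(A)$ whenever $A\subseteq B'\subseteq B$. Then for each labeling $c$ of $A$, the sum of $\mu_B^y$ over the extensions of $c$ is $\mu_A^y(c)$.
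\end{lemma}

\begin{proof}
We use induction on the number of edges of $B$ not in $A$. The case of none is trivial. Let $\mathcal E$ be the set of edges not in $A$ that are below no other edge. Every edge not in $A$ belongs to $\mathcal E$ or is below a member of $\mathcal E$. Call a block of $e\in\mathcal E$ \emph{shared} if it has a vertex in $A$ or in another member of $\mathcal E$, and \emph{private} otherwise.

We claim that some $e\in\mathcal E$, of level $n$ say, has at most $2n$ shared blocks. Suppose not. Give each vertex weight $1$, and each edge of level $j$ weight $-\alpha_j$. Start with $A$, and add the members of $\mathcal E$ in a uniformly random order, each together with its vertices and the edges below it.

An edge $e$ of level $n$ brings objects of total weight $\delta(D_n)=n$, some of which may be present already, although $e$ itself is not. Suppose that a block of $e$ has a vertex already present. The edges of that block already present use only such vertices. So the part of the block already present has weight at least that of a nonempty substructure of $C_n$, which is at least $1$. Each shared block has a vertex already present with probability at least $1/2$. Since there are more than $2n$ shared blocks, the expected change in weight on adding $e$ is negative.

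At the end we have a set $B'\supseteq A$ together with all the edges of $B$. Summing over $\mathcal E$ gives $\delta(B')<\delta(A)$. This contradiction proves the claim.

Fix such an $e$, and let $B^-$ be obtained from $B$ by deleting $e$ and the edges of its private blocks. An edge containing a vertex of a private block is not in $A$, so it is equal to or below a member of $\mathcal E$, which can only be $e$. It is therefore $e$ or an edge of that block. Hence $B^-$ is coherent, and no remaining factor involves a deleted label.

Fix a labeling of $B^-$. If some shared block has $\sigma_i\notin\Sigma_n$, then $\mu^y_{B^-}$ vanishes on it, and $\mu_B^y$ vanishes on all its extensions. Otherwise, the sum over the deleted labels of the product of the deleted factors is
\[
\frac{\rho_n^y\{\sigma':\sigma'_i=\sigma_i\text{ for all shared }i\}}{\prod_{i\text{ shared}}\mu^y_{C_n}(\sigma_i)}=1,
\]
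by the independence of any $2n$ coordinates. So $\mu^y_{B^-}$ is the marginal of $\mu_B^y$. Deleting edges outside $A$ preserves the hypothesis on $\delta$, and the induction hypothesis applies to $B^-$.
\end{proof}

By Lemma~\ref{consistent}, the $\mu_A^y$ for finite $A\le\UU$ are consistent probability measures. They define a $G$-invariant measure $\mu^y$ on the compact space $Z$ of labelings of $\UU$, and $y\mapsto\mu^y$ is continuous. Fix a closed copy of each $D_n$ in $\UU$, with top edge $e_n$. The definition of the factors gives
\begin{equation}\label{recover}
\mu^y\{c:c(e_n)=1\}=y_n .
\end{equation}

Call a labeling of $A\in\KK$ \textbf{allowed} if $\mu_A^y$ is positive on it. This does not depend on $y$. Let $X$ be the set of $c\in Z$ such that, for every finite $A\le\UU$,
\begin{itemize}
\item $c|A$ is allowed, and
\item whenever $A\le B\in\KK$, each allowed labeling of $B$ extending $c|A$ is realized on a closed copy of $B$ over $A$.
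\end{itemize}

\begin{lemma}\label{orbit}
The set $X$ is a single $G$-orbit, homeomorphic to $G/H$ for a closed oligomorphic group $H$. Each $\mu^y$ is ergodic and is concentrated on $X$.
\end{lemma}

\begin{proof}
Let $A\le\UU$ and $A\le B\in\KK$. For every $s$, the free amalgam of $s$ copies of $B$ over $A$ has a closed copy over $A$ in $\UU$. By the product formula, the labelings of these $s$ copies are conditionally i.i.d.\ given the labeling of $A$, and each allowed extension has positive conditional probability. Letting $s\to\infty$, and using that there are only countably many requirements, we get $\mu^y(X)=1$.

By back-and-forth, for $c,c'\in X$, any label-preserving isomorphism between finite closed sets extends to an element of $G$ carrying $c$ to $c'$. Starting from the empty set shows that $X$ is one orbit. The stabilizer $H$ of a point of $X$ is oligomorphic for the same reason as $G$. As $X$ is $G_\delta$, Effros's theorem identifies it with $G/H$.

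Finally, for finite $A\le\UU$, the extension property gives $g\in G$ such that $A\cup gA$ is closed and is the disjoint union of $A$ and $gA$ as a structure. The labelings of $A$ and $gA$ are then independent. Ergodicity follows as in Lemma~\ref{sampling}.
\end{proof}

\begin{lemma}\label{hull}
Every $G$-invariant probability measure $\lambda$ on $X$ lies in the closed convex hull of $\{\mu^y:y\in Y\}$.
\end{lemma}

\begin{proof}
For $\sigma\in\Omega_n$, choose $y(\sigma)\in Y$ such that the empirical distribution of $\sigma$ is within $1/n$ of $\mu_{C_n}^{y(\sigma)}$. Each $c\in X$ gives a word $\sigma(c)\in\Omega_n$ along $e_n$. Put $\lambda_n=\int\mu^{y(\sigma(c))}\,d\lambda(c)$. This is a finite convex combination of the $\mu^y$.

Let $A\le\UU$ be finite, and let $n$ be so large that $|A|\le b_{n-1}$ and $\delta(A)<n$. Each block of $e_n$ has a summand isomorphic to $A$. By \eqref{summand} these $m_n$ summands are closed in $\UU$, so they are $G$-translates of $A$. By invariance, the marginal of $\lambda$ on $A$ is the expectation of the empirical distribution of their labelings. For each $c\in X$, that empirical distribution is within $1/n$ of $\mu_A^{y(\sigma(c))}$. So the marginals of $\lambda$ and $\lambda_n$ on $A$ are within $1/n$ of each other, and $\lambda_n\to\lambda$.
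\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
By Lemma~\ref{orbit} and \eqref{recover}, the map $y\mapsto\mu^y$ is an embedding of $Y$ into $\Erg(G/H)$. To see that it is onto, let $\lambda$ be an ergodic measure on $X$. It is extreme among the invariant measures on $Z$. So by Lemma~\ref{hull} it is an extreme point of the closed convex hull of the $\mu^y$, which is compact. Milman's theorem \cite[Proposition~1.5]{Phe} says that such a point lies in the closure of the generating set. Thus $\lambda=\lim_i\mu^{y^i}$ for some points $y^i\in Y$.

By \eqref{recover}, $y_n^i$ converges to $y_n:=\lambda\{c:c(e_n)=1\}$. Both values of $c(e_n)$ occur in $X$, and $\lambda$ has full support in $X$ because the action is transitive. So $0<y_n<1$ for all $n$. Since $Y$ is closed in $\prod_n(0,1)$, we have $y\in Y$. By continuity, $\lambda=\mu^y$.

To obtain trivial definable closure, replace $G$ and $H$ by the wreath products $S_\infty\wr G$ and $S_\infty\wr H$, acting on $\UU\times\Nats$. These are closed and oligomorphic, and they have the same coset space and the same invariant measures.
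\end{proof}

\end{document}
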